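\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title[Least energy solutions in a strip]{A short proof, and a correction, of the Berestycki--Wei theorem on least energy solutions in a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berestycki and Wei described how the least energy solutions of
\[
\Delta u-u+u^p=0 \ \text{ in } \R^{N-1}\times(0,L),\qquad \partial_\nu u=0 \ \text{ on the boundary},
\]
depend on the width $L$. They are independent of $x_N$ up to a threshold $L_*$. For subcritical $p$ they are unique and nondegenerate when $L$ is large. For $p=\frac{N+2}{N-2}$ and $N\ge4$ they exist exactly up to a second threshold $L_{**}$. We give a short proof that uses no rearrangement, no Liouville theorem and no expansion around a bubble, and that yields $L_{**}\le\pi/2$. The original statement also asserts that the inequality $L_*\le L_{**}$ is strict. We prove that this is false in high dimensions.
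\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Neumann problem
\begin{equation}\label{wide}
\left\{\begin{array}{l}
\Delta u-u+u^p=0 \ \text{ in } \Sigma_L:=\R^{N-1}\times(0,L),\\
\partial_\nu u=0 \ \text{ on } \partial\Sigma_L,\qquad u>0,\quad u\in H^1(\Sigma_L),
\end{array}\right.
\end{equation}
with $N\ge2$ and $1<p<\infty$. Put $q=p+1$ and $2^*=\frac{2N}{N-2}$, with $2^*=\infty$ if $N=2$. The exponent is always either \emph{subcritical} ($q<2^*$) or \emph{critical} ($q=2^*$). Points are written $x=(x',t)$, with $t=x_N$.

Reflection turns a solution of \eqref{wide} into an entire solution that is periodic in $t$. Dancer \cite{D} obtained such solutions by bifurcation. They are the analogues of the Delaunay surfaces of constant mean curvature, and they form the ends of the solutions constructed in \cite{DKPW,M}.

Replacing $u$ by $L^{2/(p-1)}u(Lx)$, we get a problem on the fixed strip $\Sigma=\Sigma_1$:
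\begin{equation}\label{eq}
\left\{\begin{array}{l}
\Delta u-L^2u+u^p=0 \ \text{ in } \Sigma,\\
\partial_\nu u=0 \ \text{ on } \partial\Sigma,\qquad u>0,\quad u\in H^1(\Sigma).
\end{array}\right.
\end{equation}
Its least energy level is
\begin{equation}\label{cL}
c(L)=\inf_{0\ne u\in H^1(\Sigma)}\frac{E_L(u)}{\|u\|_q^2},\qquad
E_L(u)=\int_\Sigma\big(|\nabla u|^2+L^2u^2\big).
\end{equation}
Every minimizer has a multiple that solves \eqref{eq}, called a \emph{least energy solution}. It is \emph{trivial} if it is independent of $t$. It is \emph{nondegenerate} if the Neumann kernel of $\Delta-L^2+pu^{p-1}$ in $H^1(\Sigma)$ is spanned by $\partial_1u,\dots,\partial_{N-1}u$.

We prove the main theorem of Berestycki and Wei \cite[Theorem 1.1]{BW}, with one necessary correction.

\begin{theorem}\label{main}
(1) Let $p$ be subcritical. There is exactly one $L_*>0$ such that $c(L)$ has a trivial minimizer for every $L\le L_*$ and a nontrivial minimizer for every $L>L_*$.

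(2) Let $p$ be subcritical. There is $L_2\ge L_*$ such that, for $L\ge L_2$, the least energy solution is nondegenerate, and is unique up to translations in $x'$ and the reflection $t\mapsto1-t$.

(3) Let $N\ge4$ and let $p$ be critical. There are numbers $0<L_*\le L_{**}\le\pi/2$ such that $c(L)$ has a trivial minimizer for $L\le L_*$, a nontrivial minimizer for $L_*<L\le L_{**}$, and no minimizer for $L>L_{**}$.
\end{theorem}

The correction is in (3), where \cite{BW} states that $L_*<L_{**}$. The argument in \cite[Section 4.3]{BW} gives only $L_*\le L_{**}$, and the strict inequality is in fact false in general.

\begin{theorem}\label{equal}
Let $N\ge10^5$ and let $p$ be critical. Then \eqref{eq} has no nontrivial least energy solution, whatever the value of $L$. Hence $L_*=L_{**}$.
\end{theorem}

\noindent{\bf Remark.} Apart from this strict inequality, Theorem \ref{main} contains every assertion of the original theorem. The number $10^5$ is not optimized. We do not decide whether $L_*=L_{**}$ for $4\le N<10^5$.

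\medskip

Most of the work in \cite{BW} goes into (3). Nonexistence for large $L$ and existence at $L_{**}$ are derived there from a blow-up analysis. It needs the classification and nondegeneracy of bubbles, a sharp pointwise bound, a linear theory in weighted spaces, and an energy expansion that changes when $N=4$. We replace this analysis by splitting $u$ into $u\cos\alpha$ and $u\sin\alpha$, two functions that each live on a half-space. Nonexistence follows at once. Existence at $L_{**}$ reduces to the fact that a point is a removable singularity for $L^2$ solutions of $\Delta f=L^2f$ when $N\ge4$.

For (1), H\"older's inequality replaces the a priori bound that \cite{BW} obtains from the Gidas--Spruck theorem, and it covers the critical exponent too. For (2) we keep the plan of \cite{BW}, but work with integral norms, so that neither symmetrization nor uniform decay estimates are needed. The only deep result quoted is the uniqueness and nondegeneracy of the ground state in $\R^N$. It enters only in (2), as it does in \cite{BW}.

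The tools themselves are known. The rescaling in Lemma \ref{threshold} is that of \cite[Lemma 2.4]{BW}. The vanishing lemma and the use of a reverse H\"older inequality for measures are due to Lions \cite{L1,L2}. Quadratic partitions of unity, known in spectral theory as IMS localization, were applied to sharp Sobolev inequalities on manifolds by Aubin and by Hebey and Vaugon; see \cite{H}. Lemma \ref{endpoint} is a counterpart for the strip of a theorem of Djadli and Druet \cite{DD} on compact manifolds, from which we take the idea that the $L^2$ norm must concentrate when $N\ge4$.

Several later papers treat related questions. Thresholds for ground states of prescribed mass were found by Terracini, Tzvetkov and Visciglia \cite{TTV} and, for the critical exponent, by Luo \cite{Lu}. Allain and Beaulieu \cite{AB} proved uniqueness of solutions with peaks for large periods. For $N=2$ and $p=3$, Wei and Yang \cite{WY} recently classified all positive solutions that decay in one direction.

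Sections 2, 3 and 4 treat the three parts of Theorem \ref{main} in turn. Theorem \ref{equal} is proved in the appendix, on which the other sections do not depend.

\section{Subcritical exponents: proof of Theorem \ref{main}(1)}

The lemmas of this section hold for critical $p$ as well. The function $c$ is positive, nondecreasing and continuous, since $c(L)\le c(L')\le(L'/L)^2c(L)$ for $L\le L'$. A least energy solution satisfies
\begin{equation}\label{norm}
E_L(u)=\int_\Sigma u^q,\qquad \|u\|_q^{q-2}=c(L).
\end{equation}
It extends evenly to the cylinder $\mathcal C=\R^{N-1}\times(\R/2\Z)$. By standard elliptic theory (with \cite{BK} if $p$ is critical), it is smooth and decays exponentially. Harnack's inequality and interior estimates then give $|\nabla^ku|\le C_ku$ for all $k$.

For $\ell\ge1$, cover $\Sigma_\ell$ by unit cubes $Q\subset\Sigma_\ell$ that overlap at most twice, and apply Sobolev's inequality on each. For finite $r\in(2,2^*]$ this gives
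\begin{equation}\label{cubes}
\int_{\Sigma_\ell}|u|^r\le C\sup_Q\|u\|_{L^r(Q)}^{r-2}\,\|u\|_{H^1(\Sigma_\ell)}^2,
\end{equation}
with $C$ independent of $\ell$.

\begin{lemma}\label{vanish}
Suppose that $c(L)$ is not attained, and let $(u_j)$ be a minimizing sequence with $\|u_j\|_q=1$. Then $u_j\to0$ in $L^r(\Sigma)$ for $2<r<2^*$. In particular, $c(L)$ is always attained when $p$ is subcritical.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{cubes} and Rellich's theorem, after translations in $x'$ a subsequence converges weakly and a.e.\ to some $u\ne0$. Let $a=\|u\|_q^q\in(0,1]$. The Brezis--Lieb lemma \cite{BL} gives $\|u_j-u\|_q^q\to1-a$. Therefore
\[
E_L(u)=c(L)-\lim E_L(u_j-u)\le c(L)\big(1-(1-a)^{2/q}\big)\le c(L)\,a^{2/q},
\]
so $u$ is a minimizer, a contradiction. For the last assertion take $r=q$.
\end{proof}

\begin{lemma}\label{gap}
If $c(L)$ has a nontrivial minimizer, then $2p\,c(L)\ge c(\pi)$.
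\end{lemma}

\begin{proof}
Let $u$ be a nontrivial least energy solution. Then $w=u_t\ne0$ lies in $H^1_0(\Sigma)$ and solves $-\Delta w+L^2w=pu^{p-1}w$. By Poincar\'e's inequality $\pi^2\int w^2\le\int w_t^2$, H\"older's inequality and \eqref{norm},
\[
c(\pi)\|w\|_q^2\le E_\pi(w)\le2E_L(w)=2p\int_\Sigma u^{p-1}w^2\le2p\,c(L)\|w\|_q^2 .\qedhere
\]
\end{proof}

Let $c^*(L)\ge c(L)$ be the infimum in \eqref{cL} over functions of $x'$ alone. It is attained, by the proof of Lemma \ref{vanish} in $\R^{N-1}$, where $q$ is always subcritical.

\begin{lemma}\label{threshold}
Assume that $c(L)$ is attained for all small $L$. Then there is $L_*\in(0,\infty)$ such that $c(L)$ has a trivial minimizer if and only if $L\le L_*$. For $L<L_*$ it has no nontrivial minimizer.
\end{lemma}

\begin{proof}
Put $\sigma=2-(N-1)\frac{q-2}{q}>0$. If $u(x',t)=v(Lx',t)$, then
\begin{equation}\label{scale}
\frac{E_L(u)}{\|u\|_q^2}=L^\sigma\,\frac{\int_\Sigma\big(|\nabla_{x'}v|^2+v^2+L^{-2}v_t^2\big)}{\|v\|_q^2}.
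\end{equation}
Hence $c^*(L)=c^*(1)L^\sigma$, and the continuous function $R=c/c^*\le1$ is nonincreasing. A trivial minimizer exists exactly when $R(L)=1$.

As $L\to0$ we have $c(L)\le c^*(L)\to0$, so $R=1$ near $0$ by Lemma \ref{gap}. The test function $\varphi(Lx)$, with a fixed $0\ne\varphi\in C_c^\infty(\Sigma)$, gives $R(L)\le CL^{-(q-2)/q}$ for $L\ge1$. Thus $\{R=1\}$ is a bounded interval $(0,L_*]$.

Finally, if $c(L)$ has a nontrivial minimizer, then \eqref{scale} shows that $R(L')<R(L)\le1$ for all $L'>L$. So $L\ge L_*$.
\end{proof}

\noindent{\bf End of the proof of (1).} By Lemma \ref{vanish}, minimizers exist for every $L$. By Lemma \ref{threshold}, they are all trivial for $L<L_*$ and all nontrivial for $L>L_*$, and a trivial one exists at $L_*$. So $L_*$ has the stated property, and no other number has it. \qed

\section{Subcritical exponents: proof of Theorem \ref{main}(2)}

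We use the following classical result \cite{GNN,K}; for the kernel see also \cite{NT}. For subcritical $p$, the positive solutions of $\Delta U-U+U^p=0$ in $H^1(\R^N)$ are the translates of one radially decreasing function $U$, and
\begin{equation}\label{kernel}
\ker(\Delta-1+pU^{p-1})=\operatorname{span}\{\partial_1U,\dots,\partial_NU\}\quad\text{in }H^1(\R^N).
\end{equation}

In this section we work in the scaling \eqref{wide}. Functions on $\Sigma_L$, and their gradients, are extended by zero to $\R^N_+=\{t>0\}$. We pass to subsequences freely. By \eqref{cubes}, the embeddings $H^1(\Sigma_L)\subset L^q$ are uniformly bounded for $L\ge1$.

\begin{lemma}\label{limit}
Let $u_j$ be least energy solutions on $\Sigma_{L_j}$, with $L_j\to\infty$. After translations in $x'$ and, if necessary, reflections $t\mapsto L_j-t$, a subsequence satisfies $\|u_j-U\|_{H^1(\Sigma_{L_j})}\to0$.
\end{lemma}

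\begin{proof}
Using the restriction of $U$ as a test function, we get
\begin{equation}\label{half}
\limsup\|u_j\|_{H^1(\Sigma_{L_j})}^2\le\|U\|_{H^1(\R^N_+)}^2=\tfrac12\|U\|_{H^1(\R^N)}^2 .
\end{equation}
Since $\|u_j\|_{H^1}^2=\int u_j^q$, \eqref{cubes} gives unit cubes $Q_j$ with $\|u_j\|_{L^q(Q_j)}\ge\delta>0$. We may assume that $Q_j$ has center $(0,t_j)$ with $t_j\le L_j/2$.

If $t_j\to\infty$, then $u_j(x',t+t_j)$ converges weakly in $H^1_{\rm loc}$ to a positive solution in $H^1(\R^N)$. This is a translate of $U$, which contradicts \eqref{half}. So $(t_j)$ is bounded, and $u_j$ converges weakly to a positive Neumann solution on $\R^N_+$. Its even extension is a translate of $U$ centered on $\{t=0\}$, and we move the center to the origin. By \eqref{half}, the convergence is strong.
\end{proof}

Suppose that (2) fails along a sequence $L_j\to\infty$. We claim that there are least energy solutions $u_j$ and $v_j$, with $u_j\to U$ as in Lemma \ref{limit} and $v_j\to U$ in $L^q$, and nonzero Neumann solutions $\phi_j\in H^1(\Sigma_{L_j})$ of
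\begin{equation}\label{lin}
-\Delta\phi_j+\phi_j=V_j\phi_j,\qquad \int\phi_j\,\partial_iu_j=0\quad(i<N),
\end{equation}
where $V_j=p\int_0^1(su_j+(1-s)v_j)^{p-1}\,ds$.

If nondegeneracy fails, this is clear with $v_j=u_j$. If uniqueness fails, take two solutions $u_j,v_j$ not related by the symmetries, and normalize both by Lemma \ref{limit}. Then replace $v_j$ by its translate in $x'$ that is closest to $u_j$ in $L^2$. This translate exists because $a\mapsto\int u_j\,v_j(x'+a,t)$ is positive, continuous and vanishes at infinity. The difference $\phi_j=u_j-v_j\neq0$ still tends to $0$ in $L^2$, hence in $L^q$ by interpolation. Minimality gives $\int v_j\partial_iu_j=0$, and also $\int u_j\partial_iu_j=0$. The claim follows.

Now normalize $\|\phi_j\|_{H^1}=1$, and let $\phi\in H^1(\R^N_+)$ be a weak and a.e.\ limit. We have $V_j\to pU^{p-1}$ in $L^{q/(q-2)}$ and $\phi_j^2\rightharpoonup\phi^2$ in $L^{q/2}$. Hence
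\[
1=\int V_j\phi_j^2\longrightarrow p\int_{\R^N_+}U^{p-1}\phi^2,
\]
so $\phi\ne0$. Passing to the limit in \eqref{lin}, we find that the even extension of $\phi$ lies in the kernel \eqref{kernel} and is orthogonal to $\partial_iU$ for $i<N$. Being even, it is also orthogonal to $\partial_NU$. Thus $\phi=0$, a contradiction. \qed

\section{The critical exponent: proof of Theorem \ref{main}(3)}

Now let $q=2^*$, and let $S_+$ be the best constant in the inequality $S_+\|v\|_q^2\le\|\nabla v\|_2^2$ for $v\in H^1(\R^N_+)$. Concentrating compactly supported test functions at a boundary point shows that $c(L)\le S_+$ for all $L$.

\begin{lemma}\label{split}
Let $\alpha$ be a Lipschitz function on $\overline\Sigma$, equal to $0$ on $\{t=0\}$ and to $\pi/2$ on $\{t=1\}$. Then
\begin{equation}\label{ims}
S_+\|u\|_q^2\le\int_\Sigma\big(|\nabla u|^2+|\nabla\alpha|^2u^2\big)\qquad\text{for all }u\in H^1(\Sigma).
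\end{equation}
In particular, every minimizer $u$ of $c(L)$ satisfies
\begin{equation}\label{mass}
L^2\int_\Sigma u^2\le\int_\Sigma|\nabla\alpha|^2u^2 .
\end{equation}
\end{lemma}

\begin{proof}
The functions $u_0=u\cos\alpha$ and $u_1=u\sin\alpha$ extend by zero to $H^1$ functions on the half-spaces $\{t>0\}$ and $\{t<1\}$ respectively. Hence
\[
S_+\|u\|_q^2=S_+\|u_0^2+u_1^2\|_{q/2}\le S_+\big(\|u_0\|_q^2+\|u_1\|_q^2\big)\le\int_\Sigma\big(|\nabla u_0|^2+|\nabla u_1|^2\big),
\]
and the last integrand equals $|\nabla u|^2+|\nabla\alpha|^2u^2$. A minimizer has $E_L(u)\le S_+\|u\|_q^2$, which gives \eqref{mass}.
\end{proof}

The choice $\alpha=\pi t/2$ shows that $c(\pi/2)=S_+$. Since $c$ is continuous and $c(L)\le c^*(L)\to0$ as $L\to0$, we can define
\[
L_{**}=\min\{L:\ c(L)=S_+\}\in(0,\pi/2].
\]

\subsection{The case $L\ne L_{**}$}

\begin{lemma}\label{away}
The level $c(L)$ is attained for $L<L_{**}$, and is not attained for $L>L_{**}$.
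\end{lemma}

\begin{proof}
A minimizer for some $L>L_{**}$ would give $c(L_{**})<c(L)\le S_+$, which is absurd.

Now suppose that $c(L)$ is not attained. Take a minimizing sequence $u_j\ge0$ with $\|u_j\|_q=1$, fix $r\in(2,q)$, and put $v_j=(u_j-1)_+$. Both $v_j^2$ and $(u_j-v_j)^q$ are at most $u_j^r$. So Lemma \ref{vanish} gives $\|v_j\|_2\to0$ and $\|v_j\|_q\to1$. Since $|\nabla v_j|\le|\nabla u_j|$, applying \eqref{ims} to $v_j$ yields $S_+\le c(L)$. Hence $L\ge L_{**}$.
\end{proof}

\subsection{The case $L=L_{**}$}

Let $u$ be a least energy solution for any $L$, and let $\eta$ be bounded and Lipschitz. Testing \eqref{eq} with $\eta^2u$ gives
\begin{equation}\label{cut}
E_L(\eta u)=\int_\Sigma\eta^2u^q+\int_\Sigma|\nabla\eta|^2u^2 .
\end{equation}
Put $P=\int_\Sigma u^q$, and let $\mu$ be the probability measure $P^{-1}u^q\,dx$. By \eqref{norm}, the left side of \eqref{cut} is at least $c(L)\|\eta u\|_q^2=P\|\eta\|_{L^q(\mu)}^2$. Thus
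\begin{equation}\label{reverse}
\|\eta\|_{L^q(\mu)}^2\le\|\eta\|_{L^2(\mu)}^2+\frac1P\int_\Sigma|\nabla\eta|^2u^2 .
\end{equation}

\begin{lemma}\label{endpoint}
If $N\ge4$, then $c(L_{**})$ is attained.
\end{lemma}

\begin{proof}
Suppose not. Take $L_j\uparrow L_{**}$ and least energy solutions $u_j$, with the associated $P_j$ and $\mu_j$. Then $P_j\to S_+^{N/2}$, and $u_j/\|u_j\|_q$ is a minimizing sequence for $c(L_{**})$.

\emph{Step 1: $\mu_j$ concentrates at one point.} By \eqref{cubes} with $r=q$, after translations in $x'$ a fixed cube has $\mu_j$-measure bounded away from $0$. So a subsequence of $(\mu_j)$ converges vaguely on $\overline\Sigma$ to a measure $\mu_\infty\ne0$ of mass at most $1$. By Lemma \ref{vanish}, $u_j\to0$ in $L^2_{\rm loc}(\overline\Sigma)$. Hence \eqref{reverse} gives $\|\eta\|_{L^q(\mu_\infty)}\le\|\eta\|_{L^2(\mu_\infty)}$ for $\eta\in C_c^\infty(\overline\Sigma)$. Every compact set $F$ therefore has $\mu_\infty(F)^{1/q}\le\mu_\infty(F)^{1/2}$, that is, $\mu_\infty(F)\in\{0,1\}$. So $\mu_\infty$ is a unit point mass at some $x_0\in\overline\Sigma$. As the $\mu_j$ are probability measures, $u_j\to0$ in $L^q$ outside every neighborhood of $x_0$.

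\emph{Step 2: $f_j=u_j/\|u_j\|_2$ has a nonzero limit.} Let $\eta\geq0$ be smooth, zero near $x_0$, and equal to $1$ outside a small ball around $x_0$. Then
\[
\int_\Sigma\eta^2u_j^q\le\|u_j\|_{L^q(\supp\eta)}^{q-2}\|\eta u_j\|_q^2\le o(1)\,E_{L_j}(\eta u_j).
\]
So for large $j$, \eqref{cut} gives
\begin{equation}\label{cacc}
E_{L_j}(\eta f_j)\le2\int_\Sigma|\nabla\eta|^2f_j^2 .
\end{equation}
Thus $(f_j)$ is bounded in $H^1$ away from $x_0$. A subsequence converges to some $f$, weakly in $L^2(\Sigma)$ and strongly in $L^2_{\rm loc}(\overline\Sigma\setminus\{x_0\})$. In Lemma \ref{split} choose $\alpha=\alpha(t)$ constant near $x_0$. Then choose $\eta$ as above with $\eta=1$ on $\supp\nabla\alpha$. By \eqref{mass} and \eqref{cacc},
\[
L_j^2\le C\int_\Sigma\eta^2f_j^2\le C'\int_\Sigma|\nabla\eta|^2f_j^2\longrightarrow C'\int_\Sigma|\nabla\eta|^2f^2 .
\]
Hence $f\ne0$.

\emph{Step 3: the singularity of $f$ is removable.} Extend all functions evenly to $\mathcal C$. We have $-\Delta f_j+L_j^2f_j=u_j^{q-2}f_j$. Away from $x_0$ and its mirror image, $u_j\to0$ in $L^q$ and $f_j$ is bounded in $L^q$, so the right side tends to $0$ in $L^{q/(q-1)}$ there. Therefore $(-\Delta+L_{**}^2)f\in H^{-2}(\mathcal C)$ is supported in at most two points.

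But no nonzero element of $H^{-2}(\R^N)$ is supported at the origin when $N\ge4$. Indeed, its Fourier transform would be a nonzero polynomial, square integrable against $(1+|\xi|^2)^{-2}d\xi$, and there is none. So $(-\Delta+L_{**}^2)f=0$ on all of $\mathcal C$. Since $f\in L^2(\mathcal C)$, the Fourier transform gives $f=0$, contrary to Step 2.
\end{proof}

\subsection{End of the proof of (3)}

By Lemmas \ref{away} and \ref{endpoint}, $c(L)$ is attained if and only if $L\le L_{**}$. So Lemma \ref{threshold} applies, and a trivial minimizer exists if and only if $L\le L_*$. It follows that $L_*\le L_{**}$, and that the minimizers for $L_*<L\le L_{**}$ are nontrivial. This completes the proof of Theorem \ref{main}. \qed

\appendix
\section{Equality of the thresholds: proof of Theorem \ref{equal}}

Let $N\ge10^5$, $q=2^*$ and $\ep=q-2=\frac4{N-2}$. Suppose that $u$ is a nontrivial least energy solution, with $P$ and $\mu$ as in \eqref{reverse}. Write $\langle\cdot\rangle$ and $\Var$ for mean and variance with respect to $\mu$, and put
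\[
z=\frac{u_t}{u},\qquad M=\int_\Sigma u^2,\qquad b=\frac1M\int_\Sigma u_t^2>0,\qquad J=q^2\langle z^2\rangle>0 .
\]
The function $z$ vanishes on $\partial\Sigma$, and it is bounded together with its derivatives. The integrations by parts below can be done on $\mathcal C$, so they produce no boundary terms. After two lemmas, we shall contradict \eqref{mass} with an angle $\alpha$ built from $z$.

\begin{lemma}\label{moments}
We have $4b\ge0.99\,J$.
\end{lemma}

\begin{proof}
Taking $\eta=1+sg$ in \eqref{reverse} and letting $s\to0$ gives, for bounded Lipschitz $g$,
\begin{equation}\label{stab}
\ep P\Var g\le\int u^2|\nabla g|^2 .
\end{equation}

We first apply this to $g=z_t$. Differentiating $\Delta\log u+|\nabla\log u|^2=L^2-u^\ep$ once and twice in $t$ gives
\begin{align}
-\dv(u^2\nabla z)&=\ep u^qz,\label{z1}\\
-\dv(u^2\nabla z_t)&=2u^2|\nabla z|^2+\ep u^q(z_t+\ep z^2).\label{z2}
\end{align}
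Let $k=\langle z^4\rangle/3$. Integration by parts in $t$ gives $\langle z_t\rangle=-q\langle z^2\rangle$ and $\langle z^2z_t\rangle=-qk$. Testing \eqref{z1} with $z$ and with $z^3$ gives
\begin{equation}\label{zid}
\int u^2|\nabla z|^2=\ep P\langle z^2\rangle,\qquad\int u^2z^2|\nabla z|^2=\ep Pk .
\end{equation}
Put $T=\int u^2z_t|\nabla z|^2$, and test \eqref{z2} with $z^2$. The left side becomes $\int u^2z\,\partial_t|\nabla z|^2=-T-2\ep Pk$, and the right side becomes $\ep Pk(2-q+3\ep)$. Hence $T=-2(1+\ep)\ep Pk$. Testing \eqref{z2} with $z_t$ now gives
\[
\int u^2|\nabla z_t|^2=2T+\ep P\big(\langle z_t^2\rangle-\ep qk\big)=\ep P\big(\langle z_t^2\rangle-(q^2+2\ep)k\big).
\]
So \eqref{stab} yields $(q^2+2\ep)k\le q^2\langle z^2\rangle^2$, and therefore $\Var(z^2)\le2\langle z^2\rangle^2$.

Next take $g=u^{-\ep}$, which is admissible in \eqref{stab} by truncation and exponential decay. Testing \eqref{eq} with $u^{1-2\ep}$ gives $(1-2\ep)\int u^2|\nabla g|^2\le\ep^2P\langle g^2\rangle$. Hence $\Var g\le\frac{\ep}{1-3\ep}\langle g\rangle^2$. The Cauchy--Schwarz inequality for the covariance of $z^2$ and $g$ gives
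\[
b=\frac{\langle z^2g\rangle}{\langle g\rangle}\ge\Big(1-\sqrt{\tfrac{2\ep}{1-3\ep}}\,\Big)\langle z^2\rangle
=\Big(1-\sqrt{\tfrac8{N-14}}\,\Big)\Big(1-\frac2N\Big)^2\,\frac J4\ge0.99\,\frac J4 .\qedhere
\]
\end{proof}

Define probability densities on $(0,1)$ by
\[
\rho(t)=\frac1P\int u^q\,dx',\qquad m(t)=\frac1M\int u^2\,dx',
\]
and write $\Ent\rho=\int_0^1\rho\log\rho\ge0$. The next lemma reflects the known principle that Sobolev inequalities become logarithmic in high dimension; see \cite{BP}.

\begin{lemma}\label{entropy}
We have $P=N(L^2+b)M$ and
\[
b\le\min\{L^2,\pi e/8\}\,\big(e^{2\Ent\rho}-1\big).
\]
\end{lemma}

\begin{proof}
Let $n=N-1$. For $v\in H^1(\Sigma)$ put $A(v)=\int|\nabla_{x'}v|^2$ and $W(v)=\int(v_t^2+L^2v^2)$. The quotient \eqref{cL} of $v(sx',t)$ is $(s^{2/N}A+s^{-2n/N}W)/\|v\|_q^2$. It is least when $s^2A=nW$, and the $N$th power of its least value is a constant multiple of
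\[
\Phi(v)=A(v)^nW(v)\Big(\int|v|^q\Big)^{1-n}.
\]
So $u$ minimizes $\Phi$, and $P=A(u)+W(u)=NW(u)=N(L^2+b)M$.

Let $K>0$ be the best constant in the Gagliardo--Nirenberg inequality $\|\nabla f\|_2^{2n}\|f\|_2^2\ge K(\int|f|^q)^{n-1}$ on $\R^n$. Apply it to each slice $u(\cdot,t)$. Then use Jensen's inequality and its consequence $\int\rho\log m\le\int\rho\log\rho$. This gives
\[
\Phi(u)\ge K(L^2+b)\Big(\int_0^1\rho\,(\rho m)^{-1/n}\Big)^n\ge K(L^2+b)\,e^{-2\Ent\rho}.
\]

For an upper bound, take $v=f(x')h(t)$ with $h>0$ and $\int_0^1h^2=1$. Jensen's inequality gives $(\int h^q)^{n-1}\ge e^{2\Ent(h^2)}$. Optimizing in $f$, we get
\[
\Phi(u)\le K\Big(L^2+\int_0^1h'^2\Big)e^{-2\Ent(h^2)} .
\]
For $h=1$ the right side is $KL^2$. For $h^2$ proportional to $e^{-t^2/(2s^2)}$ with $s\to0$, we have $\int h'^2\sim1/(4s^2)$ and $e^{-2\Ent(h^2)}\sim\pi es^2/2$, so the right side tends to $K\pi e/8$. Thus $L^2+b\le\min\{L^2,\pi e/8\}\,e^{2\Ent\rho}$, which implies the claim.
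\end{proof}

\noindent{\bf End of the proof of Theorem \ref{equal}.} Since $\rho'=\frac qP\int u^qz\,dx'$, the Cauchy--Schwarz inequality gives $\int_0^1\rho'^2/\rho\le J$. The sharp logarithmic Sobolev inequality on the unit interval (see \cite{EY,GMW}) states that $2\pi^2\Ent\rho\le\int_0^1\rho'^2/\rho$ for every smooth positive probability density. Together with the two lemmas, it gives
\[
0.99\,J\le\frac{\pi e}2\big(e^{J/\pi^2}-1\big).
\]
So $y=J/\pi^2$ satisfies $(e^y-1)/y\ge1.98\,\pi/e>2.28$. The left side increases with $y$ and is less than $2.19$ at $y=1.4$. Hence
\begin{equation}\label{Jbig}
J>1.4\,\pi^2 .
\end{equation}
Also $e^{\Ent\rho}\le\max\rho\le1+\int|\rho'|\le1+\sqrt J$. As $J>4$, this gives $e^{2\Ent\rho}-1\le2J$. The two lemmas now yield $0.99\,J\le8L^2J$, that is,
\begin{equation}\label{Lbig}
4L^2\ge0.495 .
\end{equation}

Finally, apply \eqref{mass} with $\alpha=\frac\pi2(t+sz)$, where $s\in\R$. This is allowed because $z=0$ on $\partial\Sigma$. We have $\int u^2z_t=-2bM$. By \eqref{zid}, Lemma \ref{entropy} and $\ep N=2q\le q^2$, we also have $\int u^2|\nabla z|^2\le(L^2+b)JM$. Therefore
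\[
\frac{4L^2}{\pi^2}\le1-4sb+s^2(L^2+b)J .
\]
Minimizing in $s$ and using Lemma \ref{moments} twice, we obtain
\[
\frac{4L^2}{\pi^2}\le1-\frac{4b}{J}\cdot\frac b{L^2+b}\le0.01+0.99\,\frac{L^2}{L^2+b}\le0.01+\frac{4L^2}{J}.
\]
But \eqref{Jbig} and \eqref{Lbig} give
\[
4L^2\Big(\frac1{\pi^2}-\frac1J\Big)>0.495\cdot\frac2{7\pi^2}>0.014 .
\]
This contradiction shows that every least energy solution is trivial. By Theorem \ref{main}(3), the interval $(L_*,L_{**}]$ is then empty. \qed

\end{document}
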